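\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm, tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RL}{L_{\RR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Slices of the orthant]{Resolving normalizations of toric ideals\\ by slicing the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02; 14M25, 05E14}

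\begin{abstract}
  Berkesch, Cranton Heller, Smith, and Yang use the ceiling function to
  resolve the normalization of $S/I$, where $I$ is a toric ideal in a
  polynomial ring $S$. We give a short proof of their theorem by recognizing
  their complex as the ordinary chain complex of one space: the nonnegative
  real vectors of integral degree. The variables act by translation, integer
  parts give freeness, and convexity gives exactness.
\end{abstract}

\maketitle

\section{Overview}
\label{s:intro}

\noindent
A cellular free resolution is usually made by labeling the cells of a space with
monomials and inserting ratios of labels into the boundary map~\cite{BS98}. For
a binomial ideal, one does this on a periodic space and then descends to the
quotient by a lattice. Berkesch, Cranton Heller, Smith, and Yang~\cite{BCSY25}
follow this route to resolve the normalization of an arbitrary affine semigroup
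ring. The purpose of this article is to prove their theorem by a more direct
route. We exhibit a space whose unlabeled chain complex is already a free
resolution of the normalization, and we recover their complex by writing the
boundary map in a basis.

To state the theorem, let $S := \kk[x_1, \dotsc, x_n]$, let $L \subseteq \ZZ^n$
be a saturated lattice of rank $d$, and let
\[
  I_L := \langle \bm{x}^{\bm{u}} - \bm{x}^{\bm{v}} \mid
  \bm{u}, \bm{v} \in \NN^n \text{ and } \bm{u} - \bm{v} \in L \rangle
\]
be its toric ideal. The hyperplanes $p_i = j$, for $j \in \ZZ$, cut the real
span $\RL \subseteq \RR^n$ into relatively open cells. The function
$\psi(\bm{p}) := \ceil{\bm{p}}$ takes a single value $\ceil{\sigma}$ on each
cell $\sigma$. Orient the cells $L$-invariantly, and write
$\varepsilon(\sigma, \tau)$ for the incidence numbers. The complex $F_\psi$ is
the free $S$-module on these cells, where $\sigma$ has homological degree
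$\dim \sigma$, multidegree $\ceil{\sigma}$, and differential
$\sum_\tau \varepsilon(\sigma,\tau) \, \bm{x}^{\ceil{\sigma} - \ceil{\tau}} \,
\tau$. Let $L$ act on $F_\psi$ by translating cells, and on $S$ trivially.
Tensoring over the group algebra $S[L]$ then identifies each cell with its
translates. Thus, $F := F_\psi \otimes_{S[L]} S$ has one basis element
$[\sigma]$ for each $L$-orbit of cells, and
\begin{equation}
  \label{e:diff}
  \partial [\sigma] = \sum_{\tau \subseteq \RL} \varepsilon(\sigma, \tau) \,
  \bm{x}^{\ceil{\sigma} - \ceil{\tau}} \, [\tau] \, .
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{BCSY25}}]
  \label{t:main}
  For every saturated lattice $L \subseteq \ZZ^n$, the complex $F$ is a
  $(\ZZ^n/L)$-graded free resolution, over $S$, of the integral closure of
  $S/I_L$ in its field of fractions.
\end{theorem}

Since $L$ is saturated, we may identify $\ZZ^n/L$ with $\ZZ^r$, where
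$r := n-d$, and the quotient map with an integer matrix $A$. Our proof takes
place in the space
\[
  X := \{ \bm{q} \in \RR_{\geqslant 0}^n \mid A \bm{q} \in \ZZ^r \} \, ,
\]
a union of parallel slices of the orthant. The monoid $\NN^n$ acts on $X$ by
translation, so the chains on $X$ form an $S$-module. This module is free
because each point has a unique integer part and fractional part. The connected
components of $X$ are convex, and they correspond to the monomials in the
normalization. The monomials in \eqref{e:diff} turn out to be the integer parts
of the facets of a cell in $[0,1)^n$.

\subsection*{Comparison with earlier proofs}

The sheaf-theoretic form of $F$ is due to Hanlon, Hicks, and
Lazarev~\cite{HHL24}, who build on Bondal's stratification~\cite{Bon06} and use
discrete Morse theory. Favero and Sapronov~\cite{FS24} recover it from the
coherent-constructible correspondence. Brown and Erman~\cite{BE24} prove the
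existence of a short resolution without constructing $F$. The later papers
\cite{Han26, Yan26} take the resolution, or the machinery behind it, as input.

The proof in \cite{BCSY25} first resolves an auxiliary Laurent monomial module
$M_\psi$ (Propositions~2.13 and~3.2). It then shows that the resolution survives
descent along $S[L] \to S$ (Corollary~2.15), embeds $M_\psi \otimes_{S[L]} S$ in
a group algebra (Proposition~2.17), and compares its generators with the
saturated semigroup (Proposition~3.3). Our argument has no auxiliary module, no
descent, and no comparison of generators.

The simplest earlier proof that we know, and the closest to ours, is by Borisov
and Han~\cite[\S2.2]{BH25}; they acknowledge a talk by Berkesch as an
inspiration. They split $F$ into complexes of vector spaces (Lemma~2.5). For
each degree, they choose a lift to $\ZZ^n$, match monomials with the cells of a
polyhedron in $\RL$, and compare lifts of facets to match the differentials
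(Proposition~2.6). They next determine which polyhedra are nonempty (Lemmas~2.7
and~2.8). This computes $H_0(F)$ as a vector space, after which the module
structure remains to be checked (Theorem~2.9). On $X$, the grading, the set of
nonempty degrees, and the module structure are visible from the definition.
Because the chains on $X$ are a free $S$-module from the start, the comparison
with $F$ is made once, on a finite basis, by the formula
$[\sigma] \mapsto \ceil{\sigma} - \sigma$.

\subsection*{Sources of the ideas}

The use of convexity is not new. It appears in \cite{BPS01}, and the components
of $X$ are reflected copies of the polyhedra in \cite{BCSY25, BH25}. No proof
can avoid their acyclicity, as their chain complexes are the graded pieces of
$F$. Splitting a nonnegative vector into integer and fractional parts is the
classical proof of Gordan's lemma; we apply it to chains. Favero and Huang
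describe Bondal's strata as slices of a half-open cube; see
\cite[Lemma~5.4]{FH25} and \cite[\S2.1]{FS24}. The idea that translates of a
cone represent twists of a free module underlies \cite{FLTZ11}. Our contribution
is to assemble all the polyhedra into one space with an $\NN^n$-action and to
read the theorem from that space.

\subsection*{Conventions}

The field $\kk$ is arbitrary, $0 \in \NN$, and floors and ceilings are taken
coordinatewise. We allow $L \cap \NN^n \neq \{\bm{0}\}$. Beyond the basic
properties of integral dependence, the proof of Theorem~\ref{t:main} uses two
textbook facts. First, the cellular homology of a contractible cell complex is
that of a point \cite[Corollary~2.11 and Theorem~2.35]{Hat02}. Second, a
finitely generated convex cone is an intersection of closed linear half-spaces
\cite[Theorem~1.3]{Zie95}.

\subsection*{Outline}

Section~\ref{s:slice} contains the entire proof of Theorem~\ref{t:main}.
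Section~\ref{s:app} applies the same argument to lattices that are not saturated
and to the canonical module.

\section{A free resolution from slices of the orthant}
\label{s:slice}

\noindent
We show that the chain complex of $X$ is a free resolution, and then we compute
its matrices.

\subsection*{Topological setting}

An \emph{open cube} in $\RR^n$ is a product of $n$ sets, each of the form
$\{j\}$ or $(j,j+1)$ with $j \in \ZZ$. A \emph{cell} is a nonempty intersection
of an open cube with an affine space
$\{\bm{q} \in \RR^n \mid A\bm{q} = \bm{a}\}$, where $\bm{a} \in \ZZ^r$. The
cells are relatively open polytopes and form a locally finite polyhedral
complex. Both $X$ and $\RL$ are subcomplexes, and the cells in $\RL$ are those
from Section~\ref{s:intro}.

The floor, the ceiling, and the map $A$ are constant on each cell $c$, with
values $\floor{c}$, $\ceil{c}$, and $Ac$. For $\bm{u} \in \ZZ^n$, the affine
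maps $\bm{q} \mapsto \bm{u} \pm \bm{q}$ permute the cells. We write
$\bm{u} \pm c$ for the image of $c$, with the orientation carried over from $c$.
Being automorphisms of the polyhedral complex, these maps commute with the
boundary operator.

\begin{definition}
  Let $C(X)$ be the cellular chain complex of $X$ with coefficients in $\kk$. It
  is spanned by the oriented cells in $X$, and reversing an orientation changes
  the sign. The rules
  \[
    \bm{x}^{\bm{u}} \cdot c := \bm{u} + c
    \qquad \text{and} \qquad
    \deg c := Ac
  \]
  make $C(X)$ a complex of $\ZZ^r$-graded $S$-modules.
\end{definition}

Consider the monoid $Q := A(X) = \ZZ^r \cap A \RR_{\geqslant 0}^n$. Its algebra
$\kk[Q]$ lies in $\kk[\ZZ^r] = \kk[t_1^{\pm 1}, \dotsc, t_r^{\pm 1}]$ and is an
$S$-algebra via $\bm{x}^{\bm{u}} \mapsto \bm{t}^{A\bm{u}}$.

\subsection*{The resolution and its matrices}

Freeness and exactness can now be read from the space.

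\begin{proposition}
  \label{p:res}
  The complex $C(X)$ is a graded free resolution of $\kk[Q]$. The finitely many
  cells in $[0,1)^n$, with any orientations, form an $S$-basis.
\end{proposition}

\begin{proof}
  Each cell $c \subseteq X$ is uniquely of the form $\bm{u} + c_0$ with
  $\bm{u} \in \NN^n$ and $c_0$ a cell in $[0,1)^n$; namely,
  $\bm{u} = \floor{c}$. Hence, the cells in $[0,1)^n$ form an $S$-basis. There
  are finitely many because $[0,1)^n$ is bounded.

  Since $Q$ is discrete, $X$ is the topological disjoint union of the fibers of
  $A \colon X \to Q$. These fibers are nonempty and convex, hence contractible.
  Therefore, $C(X)$ has no higher homology, and sending each vertex $\bm{q}$ to
  $\bm{t}^{A\bm{q}}$ induces a bijection $H_0(C(X)) \to \kk[Q]$. It is
  $S$-linear because $A(\bm{u} + \bm{q}) = A\bm{u} + A\bm{q}$.
\end{proof}

Expressing the boundary map in this basis produces the ceiling function.

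\begin{proposition}
  \label{p:iso}
  The assignment $[\sigma] \mapsto \widehat{\sigma} := \ceil{\sigma} - \sigma$
  defines an isomorphism $F \to C(X)$ of complexes of graded $S$-modules.
\end{proposition}

\begin{proof}
  The oriented cell $\widehat{\sigma}$ lies in $[0,1)^n$, depends only on the
  orbit of $\sigma$, and has dimension $\dim \sigma$ and degree
  $A\ceil{\sigma}$. Conversely, let $c$ be a cell in $[0,1)^n$. We have
  $\ceil{\bm{u} - c} = \bm{u}$ for all $\bm{u} \in \ZZ^n$, so the cells in $\RL$
  sent to $c$ are precisely the cells $\bm{u} - c$ with $A\bm{u} = Ac$. These
  form exactly one orbit, since $A \colon \ZZ^n \to \ZZ^r$ is surjective with
  kernel $L$. Thus, the assignment carries a basis bijectively to a basis.
  Finally,
  \begin{equation}
    \label{e:bdry}
    \partial \widehat{\sigma}
    = \sum_{\tau \subseteq \RL} \varepsilon(\sigma, \tau) \,
      \bigl( \ceil{\sigma} - \tau \bigr)
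    = \sum_{\tau \subseteq \RL} \varepsilon(\sigma, \tau) \,
      \bm{x}^{\ceil{\sigma} - \ceil{\tau}} \cdot \widehat{\tau} \, ,
  \end{equation}
  which agrees with \eqref{e:diff}.
\end{proof}

All that remains is the classical fact that $\kk[Q]$ is the normalization of
$S/I_L$; see \cite[\S6.1]{BrH98}. This fact is quoted in \cite{BCSY25}. We
include the usual argument for completeness.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  By Propositions~\ref{p:res} and~\ref{p:iso}, the complex $F$ is a graded free
  resolution of $\kk[Q]$. The rings
  $S/I_L = \kk[A\NN^n] \subseteq \kk[Q] \subseteq \kk[\ZZ^r]$ have the same
  field of fractions. Moreover, $\kk[Q]$ is a finite $S$-module by
  Proposition~\ref{p:res}, so it is integral over $S/I_L$.

  Conversely, suppose that a nonzero fraction $f$ satisfies
  $f^m = \sum_{j<m} g_j f^j$ with $g_j \in S/I_L$. Then $f \in \kk[\ZZ^r]$,
  because this ring is factorial. Let $w$ be a linear form that is nonnegative
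  on the cone $A\RR_{\geqslant 0}^n$, and let $\mu$ be its least value on the
  exponents of $f$. As $\kk[\ZZ^r]$ is a domain, the least value of $w$ on the
  exponents of $f^m$ is $m\mu$. The equation forces $m\mu \geqslant j\mu$ for
  some $j<m$, so $\mu \geqslant 0$. Since this holds for every such $w$, the
  exponents of $f$ lie in the cone, and $f \in \kk[Q]$.
\end{proof}

The following example, also treated in \cite{BH25}, shows how to read the
resolution from a picture.

\begin{example}[Cuspidal cubic]
  Let $A = [\,2 \;\; 3\,]$, so $S/I_L = \kk[t^2,t^3]$. The space $X$ consists of
  the slices $2q_1 + 3q_2 = a$ of the quadrant, one for each monomial $t^a$ in
  $\kk[t]$; see Figure~\ref{f:cusp}. The square $[0,1)^2$ contains the vertices
  $v_0 = (0,0)$, $v_1 = (\frac12,0)$, $v_1' = (0,\frac13)$, and
  $v_2 = (0,\frac23)$, and one edge $e_a$ for each $1 \leqslant a \leqslant 4$.
  Orienting the edges from left to right gives
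  \[
    \partial e_1 = v_1 - v_1' \, , \quad
    \partial e_2 = x_1 v_0 - v_2 \, , \quad
    \partial e_3 = x_1 v_1' - x_2 v_0 \, , \quad
    \partial e_4 = x_1 v_2 - x_2 v_1 \, .
  \]
  For instance, $e_4$ runs from $(\frac12,1) = (0,1) + v_1$ to
  $(1,\frac23) = (1,0) + v_2$.
\end{example}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=3.2, font=\footnotesize]
    \fill[black!8] (0,0) rectangle (1,1);
    \draw[->] (0,0) -- (2.7,0) node[right] {$q_1$};
    \draw[->] (0,0) -- (0,1.8) node[left] {$q_2$};
    \draw[dashed, gray] (1,0) -- (1,1.7) (2,0) -- (2,1.7) (0,1) -- (2.6,1);
    \foreach \k in {1,...,5} \draw ({\k/2},0) -- (0,{\k/3});
    \draw[line width=2pt, blue] (0,{1/3}) -- node[above] {$e_1$} (0.5,0);
    \draw[line width=2pt, blue] (0,{2/3}) -- node[above] {$e_2$} (1,0);
    \draw[line width=2pt, blue] (0,1) -- node[above] {$e_3$} (1,{1/3});
    \draw[line width=2pt, blue] (0.5,1) -- node[above] {$e_4$} (1,{2/3});
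    \foreach \p in {(1,0), (0,1), (1,0.333), (0.5,1), (1,0.667)}
      \draw[fill=white] \p circle (0.022);
    \fill (0,0) circle (0.025) node[below left] {$v_0$};
    \fill (0.5,0) circle (0.025) node[below] {$v_1$};
    \fill (0,{1/3}) circle (0.025) node[left] {$v_1'$};
    \fill (0,{2/3}) circle (0.025) node[left] {$v_2$};
  \end{tikzpicture}
  \caption{The first six components of $X$ for the cuspidal cubic. The solid
    vertices and thick edges form an $S$-basis of $C(X)$.}
  \label{f:cusp}
\end{figure}

\section{Applications of the slicing construction}
\label{s:app}

\noindent
This section is not needed for Theorem~\ref{t:main}. It shows that small changes
to the space $X$ give two further known results.

\subsection*{Recovering the Borisov--Han theorem}

The main result of \cite{BH25} allows torsion in $\ZZ^n/L$. In this subsection,
let $L \subseteq \ZZ^n$ be any lattice. Define $F$ as before, and define $A$,
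$X$, and $Q$ from the saturation $\ZZ^n \cap \RL$. Let
$\eta \colon \ZZ^n \to \ZZ^n/L$ be the quotient map, and factor $A$ as
$\pi \circ \eta$. The kernel $T$ of $\pi \colon \ZZ^n/L \to \ZZ^r$ is the
torsion subgroup. Set $Q_L := \pi^{-1}(Q)$. The first assertion below is
\cite[Theorem~2.9]{BH25}.

\begin{proposition}
  \label{p:tors}
  The complex $F$ is a $(\ZZ^n/L)$-graded free resolution of $\kk[Q_L]$. When
  $|T|$ is invertible in $\kk$, this ring is the integral closure of $S/I_L$ in
  its total ring of fractions.
\end{proposition}

\begin{proof}
  Record the degree as an extra coordinate by setting
  \[
    X_L := \{ (\bm{q}, \alpha) \in X \times (\ZZ^n/L) \mid
    A\bm{q} = \pi(\alpha) \} \, .
  \]
  Give the cell $(c,\alpha)$ degree $\alpha$, and let $\bm{u} \in \NN^n$ act by
  adding $(\bm{u}, \eta(\bm{u}))$. The components of $X_L$ are convex and are
  indexed by $Q_L$. As in Proposition~\ref{p:res}, the complex $C(X_L)$ resolves
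  $\kk[Q_L]$, and the cells $(c,\alpha)$ with $c \subseteq [0,1)^n$ form a
  finite $S$-basis. Send $[\sigma]$ to
  $(\widehat{\sigma}, \eta(\ceil{\sigma}))$. The cells sent to $(c,\alpha)$ are
  the cells $\bm{u} - c$ with $\eta(\bm{u}) = \alpha$, which form one $L$-orbit.
  Equation~\eqref{e:bdry} holds with the extra coordinate attached, so
  $F \cong C(X_L)$.

  The ring $\kk[Q_L]$ is finite over $S/I_L = \kk[\eta(\NN^n)]$. It lies in
  $\kk[\ZZ^n/L]$, which is a localization of $S/I_L$ at nonzerodivisors. A
  splitting of $\pi$ gives $\kk[Q_L] \cong \kk[T][Q]$. When $|T|$ is invertible,
  Maschke's theorem shows that $\kk[T]$ is a finite product of fields $K_j$.
  Each $K_j[Q]$ is a normal domain by the proof of Theorem~\ref{t:main}, so
  their product is integrally closed in its total ring of fractions.
\end{proof}

\begin{remark}[The hypothesis on the characteristic]
  The second assertion is stated in \cite[Remark~3.7]{BCSY25} with no condition
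  on $\kk$, but a condition is needed. In characteristic $p$, the lattice
  $L = \ZZ \cdot (p,0)$ gives $S/I_L = \kk[x_1,x_2]/\langle (x_1-1)^p \rangle$.
  The fractions $(x_1-1)/x_2^m$, for $m \in \NN$, are nilpotent and hence
  integral. Thus, the integral closure is not a finite $S$-module. This does not
  affect Theorem~\ref{t:main}.
\end{remark}

\subsection*{The canonical module from the open orthant}

Assume again that $L$ is saturated. Replacing the closed orthant by its interior
dualizes the resolution. Let $\bm{1} := (1, \dotsc, 1)$, and let
$\omega \subseteq \kk[Q]$ be the ideal spanned by the monomials whose exponents
lie in $A\RR_{>0}^n$, the interior of the cone.

\begin{proposition}
  \label{p:dual}
  The graded $S$-module $\Ext_S^i \bigl( \kk[Q], S(-A\bm{1}) \bigr)$ is zero for
  $i \neq d$ and is isomorphic to $\omega$ for $i = d$.
\end{proposition}

\begin{proof}
  Let $D$ be the span of the oriented cells in $X^\circ := X \cap \RR_{>0}^n$,
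  with the coboundary $\delta c := \sum_{c'} \varepsilon(c',c) \, c'$. Every
  cell having a face in $X^\circ$ lies in $X^\circ$, so translation makes $D$ a
  complex of graded $S$-modules. Its cohomology is the compactly supported
  cohomology of $X^\circ$. Each component of $X^\circ$ is an open convex subset
  of a translate of $\RL$, so it contributes one copy of $\kk$, in cohomological
  degree $d$. An orientation of $\RL$ selects a generator of each copy, and
  translations respect these generators. Hence, $H^d(D) \cong \omega$ and the
  other cohomology vanishes.

  The cells in $(0,1]^n$ form an $S$-basis of $D$. By Proposition~\ref{p:iso},
  they are the cells
  $\tau^* := \bm{1} - \widehat{\tau} = (\bm{1} - \ceil{\tau}) + \tau$, one for
  each orbit $[\tau]$. We have $\deg \tau^* = A\bm{1} - A\ceil{\tau}$ and
  \[
    \delta \tau^*
    = \sum_{\sigma \subseteq \RL} \varepsilon(\sigma,\tau) \,
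      \bigl( (\bm{1} - \ceil{\tau}) + \sigma \bigr)
    = \sum_{\sigma \subseteq \RL} \varepsilon(\sigma,\tau) \,
      \bm{x}^{\ceil{\sigma} - \ceil{\tau}} \cdot \sigma^* \, .
  \]
  This is the transpose of \eqref{e:diff}, so
  $D \cong \Hom_S \bigl( F, S(-A\bm{1}) \bigr)$.
\end{proof}

In particular, the grade and the projective dimension of the $S$-module $\kk[Q]$
both equal $d$. It follows that $\kk[Q]$ is Cohen--Macaulay with canonical
module $\omega$. These are the theorems of Hochster~\cite{Hoc72} and of Danilov
and Stanley; see \cite[Theorem~6.3.5]{BrH98}. The deduction of Hochster's
theorem from Theorem~\ref{t:main} is already noted in \cite{BCSY25}.

\subsection*{AI Declaration}

This article was written by an AI system.

\end{document}
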